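\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{que}{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}

\begin{document}

\title{Small skew fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Milliet's theorem that small skew fields of positive characteristic are commutative.
\end{abstract}

Wagner \cite{W} proved that an infinite small commutative field is algebraically closed, and raised the question of small skew fields. Milliet showed that those of positive characteristic are commutative \cite{M1}, and gave a second proof in \cite[Section 3]{M2}. Both proofs begin with a study of the elements of finite order. They then split the skew field $D$ as $C_D(a)\oplus H$, where $H$ is the image of $x\mapsto ax-xa$ or of $x\mapsto a^{-1}xa-x$, because injective definable endomorphisms are onto. They conclude with a chain condition coming from the Cantor--Bendixson rank and a theorem comparing dimensions over centralizers and over the centre.

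The proof below needs none of these steps. We keep Milliet's idea of intersecting left translates of $H$, but replace the splitting and the dimension theory by one system of $n$ linear equations in $n+1$ unknowns (Proposition \ref{alg}). The closest precedent we know for this step is in the stable case \cite[Section 5.1]{M3}, where Milliet, adapting an argument of Scanlon, controls such intersections through a dimension theory for linear difference equations. We quote two results: Wagner's theorem, which both earlier proofs also use, and a textbook theorem of Jacobson.

\section{Preliminaries}

Skew fields may be commutative and may carry extra structure. Fields are commutative. We write $Z$ for the centre and $C_D$ for the centralizer in $D$.

\begin{defn}
A structure is \emph{small} if, for each $n$, its theory has at most countably many complete $n$-types over $\emptyset$.
\end{defn}

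A small structure has at most countably many $n$-types over any finite set, so a field definable in it is small.

\begin{fact}[Wagner \cite{W}]\label{wagner}
Every small field is finite or algebraically closed.
\end{fact}

\begin{fact}[Jacobson, see {\cite[Theorem 13.11]{L}}]\label{jacobson}
A skew field which is algebraic over a finite central subfield is commutative.
\end{fact}

The next lemma is the case of Milliet's chain condition \cite{M1} that we need. It follows directly from the usual binary tree argument.

\begin{lem}\label{tree}
Let $D$ be a small skew field, and $k$ the skew subfield generated by a finite set $A\subset D$. Let $H$ be an $A$-definable additive subgroup of $D$ with $1\notin H$. Then there are $y_1,\dots,y_n\in k^\times$ such that
\[
k\cap y_1H\cap\dots\cap y_nH=\{0\}.
\]
\end{lem}

\begin{proof}
Otherwise, put $y_1=1$ and successively pick a non-zero $y_{n+1}$ in $k\cap y_1H\cap\dots\cap y_nH$. Then $y_m\in y_nH$ for $m>n$, whereas $y_n\notin y_nH$. To each sequence $(\varepsilon_i)_{i\geq1}$ of zeros and ones, attach the conditions
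\[
x\in \varepsilon_1y_1+\dots+\varepsilon_ny_n+y_nH\qquad(n\geq 1).
\]
They are formulas over $A$, since every element of $k$ is definable over $A$. They are consistent, since $\varepsilon_1y_1+\dots+\varepsilon_my_m$ satisfies the first $m$ of them. If two sequences first differ at $n$, their $n$-th conditions define distinct cosets of $y_nH$. So there are $2^{\aleph_0}$ types over $A$, a contradiction.
\end{proof}

\section{Small skew fields}

For an element $a$ of a skew field $D$, consider the $a$-definable additive subgroup
\[
H_a=\{ax-xa: x\in D\}.
\]
We first check that Lemma \ref{tree} applies to it. A variant of this observation ends the proof in \cite{M1}.

\begin{lem}\label{metro}
If $D$ is small of characteristic $p>0$, then $1\notin H_a$ for all $a\in D$.
\end{lem}

\begin{proof}
The definable field $F=Z(C_D(a^p))$ contains $a^p$ and is perfect by Fact \ref{wagner}. Take $b\in F$ with $b^p=a^p$. As $a\in C_D(a^p)$, it commutes with $b$, so $(a-b)^p=0$ and $a=b\in F$. Now if $ax-xa=1$, then $a^px-xa^p=pa^{p-1}=0$. Hence $x\in C_D(a^p)$, so $x$ commutes with $a\in F$, a contradiction.
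\end{proof}

The main step is pure algebra. Its last paragraph is the classical argument of Artin and Whaples \cite{AW}.

\begin{prop}\label{alg}
Let $k\subset D$ be skew fields, $a\in k$ and $y_1,\dots,y_n\in k^\times$. If $k\cap y_1H_a\cap\dots\cap y_nH_a=\{0\}$, then $a$ is algebraic over $Z(k)$.
\end{prop}

\begin{proof}
The $n$ homogeneous right linear equations in $n+1$ unknowns
\[
\sum_{j=0}^n a^jy_i^{-1}c_j=0\qquad(1\leq i\leq n)
\]
have a non-zero solution $(c_0,\dots,c_n)$ in $k^{n+1}$. Put $f(x)=\sum_j c_jxa^j$. Modulo $H_a$ we have $za\equiv az$ for all $z\in D$, hence $za^j\equiv a^jz$ by iteration. So for all $x\in k$ and all $i$,
\[
y_i^{-1}f(x)=\sum_j (y_i^{-1}c_jx)\,a^j\equiv\Big(\sum_j a^jy_i^{-1}c_j\Big)x=0\pmod{H_a}.
\]
Thus $f(x)$ lies in $k$ and in every $y_iH_a$. That is, $f$ vanishes on $k$.

Among the expressions $g(x)=\sum_{j=0}^m d_jxa^j$ which vanish on $k$, with $d_j\in k$ and $d_m\neq0$, choose one with $m$ least. Multiplying on the left by $d_m^{-1}$, we may assume $d_m=1$. For all $x,z\in k$,
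\[
0=g(zx)-zg(x)=\sum_{j<m}(d_jz-zd_j)\,xa^j .
\]
By minimality of $m$, each $d_j$ commutes with each $z\in k$. So $g(1)=0$ is a monic equation for $a$ over $Z(k)$.
\end{proof}

\begin{thm}[Milliet]\label{main}
Every small skew field $D$ of positive characteristic is commutative.
\end{thm}

\begin{proof}
Let $k$ be the skew subfield generated by two elements $u,v$ of $D$. For $a\in k$, the group $H_a$ is definable over $\{u,v\}$ and omits $1$ by Lemma \ref{metro}. By Lemma \ref{tree} and Proposition \ref{alg}, every $a\in k$ is algebraic over $Z(k)$.

Since $C_D(u,v)=C_D(k)$, the definable field $F=Z(C_D(u,v))$ commutes with $k$ and contains $Z(k)$. By Fact \ref{wagner}, it is finite or algebraically closed. If $F$ is finite, so is $Z(k)$, and $k$ is commutative by Fact \ref{jacobson}. If $F$ is algebraically closed, then for each $a\in k$ the algebraic field extension $F(a)$ equals $F$, so $k\subset F$. In both cases $uv=vu$.
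\end{proof}

\section{Open problems}

The argument does not settle the following two questions from \cite{M1}, but it shows where each hypothesis is used.

\subsection{Zero characteristic}
The characteristic enters only through Lemma \ref{metro}. So a small skew field of any characteristic is commutative as soon as $xy-yx=1$ has no solution in it. As in \cite{M1}, the case of characteristic zero comes down to this equation.

\begin{que}
Can $xy-yx=1$ have a solution in a small skew field of characteristic zero?
\end{que}

\subsection{Weakly small fields}
A structure is \emph{weakly small} if it has at most countably many $1$-types over each of its finite subsets. Lemma \ref{tree} counts only such types, so full smallness enters only through Fact \ref{wagner}. A positive answer to the next question would therefore extend Theorem \ref{main} to weakly small skew fields, with the same proof. Milliet obtained one in characteristic $2$ \cite{M2}.

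\begin{que}
Does Fact \ref{wagner} hold for weakly small fields of positive characteristic?
\end{que}

\begin{thebibliography}{9}

\bibitem{AW} E. Artin and G. Whaples, \emph{The theory of simple rings}, Amer. J. Math. \textbf{65} (1943), 87--107.

\bibitem{L} T. Y. Lam, \emph{A first course in noncommutative rings}, Graduate Texts in Mathematics 131, Springer, 1991.

\bibitem{M1} C. Milliet, \emph{Small skew fields}, arXiv:1104.0289.

\bibitem{M2} C. Milliet, \emph{Fields with few types}, J. Symbolic Logic \textbf{78} (2013). Section numbers refer to the version \emph{Fields and rings with few types}, arXiv:1104.0288.

\bibitem{M3} C. Milliet, \emph{NIP, and $\mathrm{NTP}_2$ division rings of prime characteristic}, arXiv:1903.00442.

\bibitem{W} F. O. Wagner, \emph{Small fields}, J. Symbolic Logic \textbf{63} (1998), 995--1002.

\end{thebibliography}

\end{document}
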